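\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Orb}{Orb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Kb}{\overline{K}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Stochastic heights without a common eigendivisor]{Stochastic Canonical Heights\\ Without a Common Eigendivisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Healey and Hindes attached canonical heights to random compositions of endomorphisms of a projective variety, assuming that the maps share an eigendivisor class and have uniformly bounded height constants. We remove the first assumption and replace the second by a logarithmic moment condition. For any such system of surjective endomorphisms with dynamical degree greater than one, Tate's limit, averaged over finitely many fixed nef classes, converges almost surely to a non-negative Weil height. We describe the kernel of this height; when the maps act irreducibly on numerical classes, it consists exactly of the points with finite orbit. Finally, we show that the expected canonical height can be infinite for i.i.d.\ sequences, but that it is a Weil height with the usual transformation law once sequences are weighted by their degrees.
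\end{abstract}
\maketitle

\section{Introduction}
An endomorphism of a projective variety that scales a divisor class by a factor greater than one has a canonical height \cite{CS}. Kawaguchi \cite{Krandom} and Healey and Hindes \cite{HH} extended this construction to random compositions of maps. The main theorem of the latter paper \cite[Theorem 1.2]{HH} has two hypotheses: all of the maps scale one and the same divisor class, by factors bounded away from one, and the error terms in the functoriality of heights are uniformly bounded. For a single map the first hypothesis costs little, since the Perron--Frobenius theorem supplies a nef eigenclass. For two maps on a variety of Picard number at least two, it is a serious restriction. In this paper we construct stochastic canonical heights without it.

\begin{example}\label{eg:wehler}
Let $V\subset(\mathbb{P}^1)^3$ be a smooth surface of degree $(2,2,2)$ whose three projections to $(\mathbb{P}^1)^2$ are finite double covers. Move a point of $V$ by repeatedly applying one of the three covering involutions, chosen at random. Each involution has order two, and together they fix no line in the span of the three hyperplane classes. Nevertheless, we will see that almost surely the height after $n$ steps is asymptotic to a positive multiple of the degree of the composite map, unless the point has finite orbit under the whole group.
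\end{example}

We first fix notation. Let $K$ be a global field and let $V_{/K}$ be a smooth, geometrically connected, projective variety of dimension $g\geq1$. Let $S$ be a set of surjective endomorphisms of $V$ defined over $K$, and let $\nu_1$ be a probability measure on $S$ that is positive on every element. Write $\nu$ for the product measure on the space $\Phi_S$ of sequences $\gamma=(\theta_n)_{n\geq1}$ in $S$, and write $T$ for the shift. As in \cite{HH}, put
\[\gamma_n=\theta_n\circ\dots\circ\theta_1\qquad\text{and}\qquad\Orb_\gamma(P)=\{\gamma_n\cdot P: n\geq1\}.\]

The space $\Pic(V)\otimes\R$ is finite dimensional, by the Mordell--Weil and N\'eron--Severi theorems. Fix an ample class $\eta$ in it, and a subspace $W$ that contains $\eta$ and is stable under every $\phi^*$ with $\phi\in S$. We assume that $W$ is spanned by integral classes or is the line $\R\eta$. \emph{The choice $W=\Pic(V)\otimes\R$ is always allowed}, while $W=\R\eta$ is the polarized case. Let $N$ be the quotient of $W$ by numerical equivalence, and define
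\[\ell(D)=\frac{(D\cdot\eta^{g-1})}{(\eta^g)}\qquad\text{and}\qquad\deg_D(\phi)=\ell(\phi^*D).\]
We call $D$ \emph{normalized} if $\ell(D)=1$. If $D$ is normalized and $\phi^*D=\alpha D$, then $\deg_D(\phi)=\alpha$, so this agrees with the degree used in \cite{HH}. Finally, choose a norm on $W$ and Weil heights $h_D:V(\Kb)\to\R$ that depend linearly on $D\in W$, with $h_\eta\geq0$, and set
\[C(\phi)=\sup_{\lVert D\rVert\leq1}\;\sup_{P\in V(\Kb)}\big|h_D(\phi(P))-h_{\phi^*D}(P)\big|.\]

\begin{definition}
The pair $(S,\nu_1)$ is \textbf{\emph{logarithmically controlled}} if
\[\sum_{\phi\in S}\nu_1(\phi)\log\big(1+\deg_\eta(\phi)+C(\phi)\big)<\infty.\]
\end{definition}

Every finite set of surjective endomorphisms is logarithmically controlled. Under this condition the \emph{dynamical degree} $\delta=\lim\deg_\eta(\gamma_n)^{1/n}$ exists and is constant almost surely. Recall that $S$ acts \emph{strongly irreducibly} on $N$ if it preserves no finite union of proper nonzero subspaces. Our main result is the following.

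\begin{theorem}\label{thm:main}
Suppose that $(S,\nu_1)$ is logarithmically controlled and that $\delta>1$. Then there are normalized nef classes $\xi_1,\dots,\xi_s\in W$, permutations $\sigma_\phi$ of $\{1,\dots,s\}$ for $\phi\in S$, and a constant $B$, such that for $\nu$-almost every $\gamma$ the \emph{canonical height}
\[\hat h_\gamma(P):=\lim_{n\to\infty}\frac1s\sum_{j=1}^s\frac{h_{\xi_j}(\gamma_n\cdot P)}{\deg_{\xi_j}(\gamma_n)}\]
converges for all $P\in V(\Kb)$ and has the following properties.
\begin{enumerate}
\item[\textup{(a)}] $\hat h_\gamma=\frac1s\sum_i\hat h_{\gamma,i}$, where $\hat h_{\gamma,i}\geq0$ and $\hat h_{\gamma,i}=h_{\eta_{\gamma,i}}+O_\gamma(1)$ for a normalized nef class $\eta_{\gamma,i}\in W$.
\item[\textup{(b)}] If $i=\sigma_{\theta_1}(j)$ and $\alpha=\ell(\theta_1^*\eta_{T\gamma,j})$, then $\alpha>0$ and
\[\theta_1^*\eta_{T\gamma,j}=\alpha\,\eta_{\gamma,i},\qquad\hat h_{T\gamma,j}\circ\theta_1=\alpha\,\hat h_{\gamma,i}.\]
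\item[\textup{(c)}] Put $\xi=\frac1s\sum_j\xi_j$. If $\hat h_\gamma(P)=0$, then $h_\xi(\gamma_n\cdot P)\leq B$ for all large $n$. If $\hat h_\gamma(P)>0$, then both $h_\xi(\gamma_n\cdot P)^{1/n}$ and $h_\eta(\gamma_n\cdot P)^{1/n}$ converge to $\delta$.
\end{enumerate}
The integer $s$ is at most the number of components of the Zariski closure of the group generated by the $\phi^*$ in $\mathrm{GL}(N)$. If $S$ acts strongly irreducibly on $N$, then one can take $s=1$ and $\xi_1=\eta$.
\end{theorem}

\begin{remark}
For $W=\R\eta$, the function $\hat h_\gamma$ is the height of \cite{HH,Krandom}. Those papers obtain convergence for every $\gamma$, and they do not need the common eigenclass to be ample. We discard a null set of sequences, and in exchange we need no eigenclass. The shape of Theorem \ref{thm:main} is forced in three respects. First, a single nef class does not always suffice (Example \ref{eg:swap}). Second, the moment condition on $C(\phi)$ is necessary for every polarized system with $0<\sum\nu_1(\phi)\log\deg_\eta(\phi)<\infty$ (Proposition \ref{prop:sharp}). Third, the map $x\mapsto2x$ on $\mathbb{P}^1_{\mathbb{Q}}$ shows that the condition $\delta>1$ cannot be dropped.
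\end{remark}

The classes $\eta_{\gamma,i}$ often lie on the boundary of the nef cone, as they do in Example \ref{eg:wehler}, and then Northcott's theorem does not apply to $\hat h_\gamma$. However, property (c) describes the kernel in terms of the deterministic class $\xi$, which can be much more positive.

\begin{corollary}\label{cor:kernel}
Under the hypotheses of Theorem \ref{thm:main}, the following hold for almost every $\gamma$ and all $P\in V(\Kb)$.
\begin{enumerate}
\item[\textup{(1)}] Suppose that every $S$-stable subspace of $N$ containing a nonzero nef class contains an ample class; for instance, suppose that $N$ is irreducible. Then $\hat h_\gamma(P)=0$ if and only if $\Orb_\gamma(P)$ is finite, if and only if $\Orb_\gamma(P)$ meets a finite $S$-stable set.
\item[\textup{(2)}] If $\Orb_\gamma(P)$ is Zariski dense, then $\hat h_\gamma(P)>0$, and hence $h_\eta(\gamma_n\cdot P)^{1/n}\to\delta$, in each of these cases:
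\begin{enumerate}
\item[\textup{(i)}] $V_{\Kb}$ is a Mori dream space;
\item[\textup{(ii)}] $V$ is an abelian variety over a number field;
\item[\textup{(iii)}] $V$ is a surface, or a hyperk\"ahler variety over a number field, and $S$ has no common nonzero nef eigenclass in $N$.
\end{enumerate}
\end{enumerate}
\end{corollary}

\begin{remark}
For a single map, Kawaguchi and Silverman constructed nef canonical heights, and they conjectured that the height along a dense orbit grows at the rate of the dynamical degree \cite{KS1,KS2}. Corollary \ref{cor:kernel} proves a random form of their conjecture in the cases listed; for endomorphisms of projective space, see \cite{Hindes1,Hindes2}. The closest earlier work without a common eigenclass concerns automorphisms of surfaces. Cantat and Dujardin \cite{CD1} attach a nef class and a closed positive current to almost every path of a non-elementary random walk. Filip and Tosatti \cite{FT} construct canonical heights on the whole boundary of the ample cone of a K3 surface of Picard number at least three without $(-2)$-curves. They also characterize the zeros of these heights, in irrational directions, by the finiteness of an orbit. Their arguments use the hyperbolic geometry of the N\'eron--Severi group of a surface. Theorem \ref{thm:main} holds in every dimension, for maps that need not be invertible, and with no irreducibility assumption.
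\end{remark}

The second half of \cite[Theorem 1.2]{HH} says that the expected value of $\hat h_\gamma$ is a Weil height with an exact transformation law. For i.i.d.\ sequences this is false without a common eigenclass: in Example \ref{eg:infinite}, four automorphisms of an abelian surface give $\int\hat h_\gamma(P)\,d\nu=\infty$ for every $P$. On the other hand, the theorem of Healey and Hindes involves two measures, $\nu$ and $\nu^*$, which differ by a factor of the degree. It extends in full if we let the second one, called $\mu$ below, be the product measure.

\begin{theorem}\label{thm:expected}
Let $\mu_1$ be a probability measure on $S$ with $\sum\mu_1(\phi)\big(\deg_\eta(\phi)+C(\phi)\big)<\infty$, and let $\mu_k$ be the product measure on $S^k$. Suppose that the spectral radius $d$ of $\sum\mu_1(\phi)\phi^*$ on $N$ is greater than one. Then there is a normalized nef class $\zeta\in W$ such that the weights
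\[\omega_k(\theta_1,\dots,\theta_k)=d^{-k}\,\mu_k(\theta_1,\dots,\theta_k)\deg_\zeta(\gamma_k)\]
are the marginals of a probability measure $\omega$ on $\Phi_S$, and such that for $\omega$-almost every $\gamma$ the limit
\[\hat h^\zeta_\gamma(P):=\lim_{n\to\infty}\frac{h_\zeta(\gamma_n\cdot P)}{\deg_\zeta(\gamma_n)}\]
exists for all $P$ and is a non-negative Weil height for a normalized nef class. Moreover, the \emph{expected canonical height} $\E_\omega[\hat h](P):=\int\hat h^\zeta_\gamma(P)\,d\omega$ is finite and satisfies:
\begin{enumerate}
\item[\textup{(a)}] $\E_\omega[\hat h]=h_\zeta+O(1)$.
\item[\textup{(b)}] $\E_{\mu_k}\big[\E_\omega[\hat h](\gamma_k\cdot P)\big]=d^k\,\E_\omega[\hat h](P)$ for all $k\geq1$ and all $P\in V(\Kb)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Suppose that $\phi^*\eta=\alpha_\phi\eta$ for all $\phi$, with some $\alpha_\phi>1$. Take $W=\R\eta$ and take $\mu_1(\phi)$ proportional to $\nu_1(\phi)/\alpha_\phi$. Then $\zeta=\eta$, $\omega=\nu$, and $d=(\sum\nu_1(\phi)/\alpha_\phi)^{-1}$. Thus we recover properties (a) and (b) of \cite[Theorem 1.2]{HH} for ample $\eta$, assuming only that $\sum\nu_1(\phi)C(\phi)/\alpha_\phi$ is finite. An integrability condition of this kind was introduced on $\mathbb{P}^1$ by Doyle, Fili and Tobin \cite{DFT}. Given an eigenclass for a sum of pullbacks, a function satisfying (a) and (b) was constructed by Kawaguchi \cite{Keigen}; see also \cite{CD2,Mello}. What Theorem \ref{thm:expected} adds is that there is always such a class for which this function is non-negative, and that the function is then an average of canonical heights of individual sequences.
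\end{remark}

\section{Canonical Heights Along Random Sequences}\label{sec:tate}
We use the same letter for a class in $W$ and for its image in $N$. By the Hodge index theorem, $\ell$ is positive on every nonzero nef class of $N$. Hence the set $\Delta\subset N$ of normalized nef classes is compact, and $\ell$ is comparable to a norm on the nef classes of $N$. Suppose now that $N'\subseteq N$ is spanned by finitely many nef classes, and that $D$ is a linear combination of all of them with positive coefficients. It follows that
\begin{equation}\label{eq:cone}
\lVert\Psi|_{N'}\rVert\asymp\ell(\Psi D),
\end{equation}
uniformly over all linear maps $\Psi:N\to N$ that preserve nef classes. In particular, $\deg_\eta(\gamma_n)$ is comparable to the norm of $\gamma_n^*=\theta_1^*\cdots\theta_n^*$ on $N$, so $\delta$ exists by the subadditive ergodic theorem. To pass from $N$ to $W$, we need to control the subspace $W^0\subset W$ of numerically trivial classes.

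\begin{lemma}\label{lem:pic0}
The following statements hold.
\begin{enumerate}
\item[\textup{(1)}] If $D\in W^0$, then $|h_D|\ll\lVert D\rVert(1+h_\eta)^{1/2}$. If also $D\neq0$, then $h_D$ is unbounded below.
\item[\textup{(2)}] If $D\in W$ and $h_D$ is bounded, then $D=0$.
\item[\textup{(3)}] For every $\epsilon>0$ there is a constant $c_\epsilon$ with the following property: if $D\in W$ is nef and $h_D\geq-e$ for some $e\geq0$, then $\lVert D\rVert\leq c_\epsilon\ell(D)+\epsilon e$.
\end{enumerate}
\end{lemma}
\begin{proof}
Over a finite extension $L$ of $K$ there is an Albanese morphism $a:V\to J$ with $0$ in its image, and a class $D\in W^0$ has the form $a^*D'$ with $D'\in J^\vee(L)\otimes\R$. Then $h_D(P)=\langle a(P),D'\rangle+O(1)$, where the bracket is the N\'eron--Tate pairing; see \cite[Chapters 8 and 9]{BG}. The Cauchy--Schwarz inequality, applied to a basis of $W^0$, gives the estimate in (1). Every point of $J(\Kb)$ is a sum of a fixed number of points of $a(V(\Kb))$. So if $h_D$ is bounded below, the homomorphism $\langle\cdot,D'\rangle$ is bounded below, and therefore zero. Since the pairing is non-degenerate, $D'=0$.

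A class outside $W^0$ has nonzero degree on some curve, and its height is unbounded on that curve. Together with (1), this proves (2).

If (3) fails, there are nef classes $D_k$ of norm one and numbers $e_k\geq0$ with $h_{D_k}\geq-e_k$ and $k\ell(D_k)+\epsilon e_k<1$. A limit point $D$ of the $D_k$ is nef and has $\ell(D)=0$, so it is a nonzero element of $W^0$. But $h_D\geq-1/\epsilon$, which contradicts (1).
\end{proof}

Choose a basis of $W$ consisting of ample classes. Their heights are bounded below, so part (3), applied to their pullbacks, gives
\begin{equation}\label{eq:norm}
\lVert\phi^*\rVert\ll1+\deg_\eta(\phi)+C(\phi),
\end{equation}
where the norm is taken on $W$. Next, $\phi^*$ is injective on $\Pic(V)\otimes\R$, because $\phi_*\phi^*$ is multiplication by the degree of the map $\phi$. Moreover $|\det\phi^*|\geq1$ on $W$: either $\phi^*$ preserves a lattice in $W$, or it is a scalar $\alpha$ such that $\alpha^g$ is the degree of the map $\phi$. Hence $\lVert(\phi^*)^{-1}\rVert\ll\lVert\phi^*\rVert^{r-1}$, where $r=\dim W$.

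\emph{Until the end of Section \ref{sec:kernel}, except in Proposition \ref{prop:sharp}, we assume the hypotheses of Theorem \ref{thm:main}.} By the estimates above, the multiplicative ergodic theorem applies to the $\gamma_n^*$; let $\lambda_1\geq\dots\geq\lambda_r$ be the Lyapunov exponents. We will run Tate's telescoping argument on the random subspace
\[W_\gamma=\Big\{D\in W:\ \limsup_{n\to\infty}\lVert(\gamma_n^*)^{-1}D\rVert^{1/n}\leq\delta^{-1}\Big\},\]
which clearly satisfies $\theta_1^*W_{T\gamma}=W_\gamma$.

\begin{lemma}\label{lem:tate}
The space $W_\gamma$ depends measurably on $\gamma$, and the following hold almost surely.
\begin{enumerate}
\item[\textup{(1)}] For $D\in W_\gamma$, the limit $\hat h_{\gamma,D}(P):=\lim_nh_{(\gamma_n^*)^{-1}D}(\gamma_n\cdot P)$ exists, is linear in $D$, and equals $h_D(P)+O_\gamma(\lVert D\rVert)$. For $D\in W_{T\gamma}$ we have $\hat h_{T\gamma,D}\circ\theta_1=\hat h_{\gamma,\theta_1^*D}$.
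\item[\textup{(2)}] The map $W_\gamma\to N$ is injective.
\item[\textup{(3)}] Let $H\in W$, and let $d_n$ be positive numbers with $d_n\geq\delta^{n+o(n)}$. Suppose that $\gamma_n^*H/d_n$ converges in $N$ along a subsequence. Then the limit is the image of a class $D\in W_\gamma$, and along the same subsequence $h_H(\gamma_n\cdot P)/d_n\to\hat h_{\gamma,D}(P)$ for all $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\lambda=\lambda_1$. Since $N$ is a quotient of $W$, we have $\lambda\geq\log\delta>0$. By the theorem of Oseledets \cite[\S1]{Ruelle}, for almost every $\gamma$ there is a basis $v_1,\dots,v_r$ of the dual of $W$ with
\[\lVert v_i\circ\gamma_n^*\rVert=e^{\lambda_in+o(n)}\qquad\text{and}\qquad|\det\gamma_n^*|=e^{(\lambda_1+\dots+\lambda_r)n+o(n)}.\]
Let $(w_i)$ be the dual basis of $W$ and put $w_i(n)=(\gamma_n^*)^{-1}w_i$. The basis $(w_i(n))$ is dual to $(v_i\circ\gamma_n^*)$, so Cramer's rule and Hadamard's inequality give $\lVert w_i(n)\rVert\leq e^{-\lambda_in+o(n)}$. Conversely, if $v_i(D)\neq0$, then $\lVert(\gamma_n^*)^{-1}D\rVert\geq e^{-\lambda_in+o(n)}$. Therefore the span $W'$ of the $w_i$ with $\lambda_i=\lambda$ is the set of $D$ with $\lVert(\gamma_n^*)^{-1}D\rVert\leq e^{-\lambda n+o(n)}$. It is the annihilator of a term of the Oseledets filtration, so it is measurable.

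By the Borel--Cantelli lemma, $C(\theta_n)\leq e^{o(n)}$ almost surely. Put $t_i(n)=h_{w_i(n)}(\gamma_n\cdot P)$. Since $\theta_n^*w_i(n)=w_i(n-1)$, we have, uniformly in $P$,
\[|t_i(n)-t_i(n-1)|\leq C(\theta_n)\lVert w_i(n)\rVert\leq e^{-\lambda_in+o(n)}.\]
If $\lambda_i>0$, then $t_i(n)$ tends to a limit $t_i=h_{w_i}(P)+O_\gamma(1)$, with error at most $e^{-\lambda_in+o(n)}$. This proves (1) for the space $W'$; the transformation rule is immediate from the definition. If $\lambda_i\leq0$, then $|t_i(n)|\leq e^{-\lambda_in+o(n)}$ for each fixed $P$. Expanding $H=\sum_iv_i(\gamma_n^*H)\,w_i(n)$, we obtain, for fixed $H$ and $P$,
\begin{equation}\label{eq:master}
h_H(\gamma_n\cdot P)=\sum_{\lambda_i>0}t_i\,v_i(\gamma_n^*H)+O\big(e^{o(n)}\big).
\end{equation}

In particular, $h_\eta(\gamma_n\cdot P)\leq e^{\lambda n+o(n)}$. If $D\in W'\cap W^0$, then $(\gamma_n^*)^{-1}D\in W^0$, and Lemma \ref{lem:pic0}(1) gives
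\[\big|h_{(\gamma_n^*)^{-1}D}(\gamma_n\cdot P)\big|\leq e^{-\lambda n+\lambda n/2+o(n)}.\]
Thus $\hat h_{\gamma,D}=0$, so $h_D$ is bounded and $D=0$. Hence $W'$ injects into $N$. Since $\gamma_n^*w_1(n)=w_1$ is nonzero in $N$, the norm of $\gamma_n^*$ on $N$ is at least $e^{\lambda n+o(n)}$. Therefore $\delta=e^\lambda$ and $W'=W_\gamma$, which proves (1) and (2).

For (3), let $D_n=d_n^{-1}\sum_{\lambda_i=\lambda}v_i(\gamma_n^*H)\,w_i\in W_\gamma$. The terms with $\lambda_i<\lambda$ are $o(d_n)$. Hence $\gamma_n^*H/d_n-D_n\to0$, and \eqref{eq:master} gives $h_H(\gamma_n\cdot P)/d_n-\hat h_{\gamma,D_n}(P)\to0$. Along the given subsequence $D_n$ converges in $N$, and so by (2) it converges in $W_\gamma$.
\end{proof}

This already determines when Tate's limit for the ample class itself exists: there is no obstruction other than the geometric one.

\begin{proposition}\label{prop:ample}
For almost every $\gamma$, the sequence $h_\eta(\gamma_n\cdot P)/\deg_\eta(\gamma_n)$ is bounded for each $P$. It converges for all $P$ if and only if $\gamma_n^*\eta/\deg_\eta(\gamma_n)$ converges in $N$. This is the case if $V$ is a hyperk\"ahler variety over a number field, or if $g\geq2$ and
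\[\liminf_{n\to\infty}\big((\gamma_n^*\eta)^2\cdot\eta^{g-2}\big)^{1/n}<\delta^2.\]
\end{proposition}
\begin{proof}
The classes $\gamma_n^*\eta/\deg_\eta(\gamma_n)$ lie in the compact set $\Delta$. By Lemma \ref{lem:tate}(3), each of their limit points $D$ comes from $W_\gamma$ and produces the limit function $\hat h_{\gamma,D}$. Distinct classes give distinct functions by Lemma \ref{lem:pic0}(2). This proves the first two claims, and for the last it suffices to show that $\dim W_\gamma=1$.

Let $D\in W_\gamma$ and $D_n=(\gamma_n^*)^{-1}D$. For an ample divisor $H$, expanding $D_n$ in a basis of ample classes gives
\[|(D^2\cdot H^{g-2})|\ll\lVert D_n\rVert^2\,\big((\gamma_n^*\eta)^2\cdot\eta^{g-2}\big).\]
Under the displayed hypothesis, the right side tends to zero along a subsequence. On a hyperk\"ahler variety the maps in $S$ are automorphisms and preserve the Beauville--Bogomolov form $q$, so $q(D)=q(D_n)\to0$. In both cases $W_\gamma$ is totally isotropic for a form of Lorentzian signature on numerical classes, so it is a line.
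\end{proof}

We end this section by showing that the condition on $C(\phi)$ cannot be weakened.

\begin{proposition}\label{prop:sharp}
Let $W=\R\eta$, and suppose that $0<\sum\nu_1(\phi)\log\deg_\eta(\phi)<\infty$. Then $h_\eta\circ\gamma_n/\deg_\eta(\gamma_n)$ converges pointwise to a function $h_\eta+O_\gamma(1)$ for almost every $\gamma$ if and only if $\sum\nu_1(\phi)\log(1+C(\phi))<\infty$.
\end{proposition}
\begin{proof}
Sufficiency follows from Lemma \ref{lem:tate}. Conversely, suppose that the limit $\hat h_\gamma$ exists and that $R(\gamma)=\sup|\hat h_\gamma-h_\eta|$ is finite almost surely. Take $\lVert\eta\rVert=1$ and put $c_n=C(\gamma_n)/\deg_\eta(\gamma_n)$. The identity $\hat h_{T^n\gamma}\circ\gamma_n=\deg_\eta(\gamma_n)\hat h_\gamma$ and the surjectivity of $\gamma_{n-1}$ give, respectively,
\[c_n\leq R(\gamma)+R(T^n\gamma)\qquad\text{and}\qquad\frac{C(\theta_n)}{\deg_\eta(\gamma_n)}\leq c_n+c_{n-1}.\]
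If the moment is infinite, then $\limsup C(\theta_n)^{1/n}=\infty$ almost surely by the second Borel--Cantelli lemma, so $(c_n)$ is unbounded. For $x>0$, let $\tau$ be the first $n$ with $c_n>x$. This is a finite stopping time, so $R(T^\tau\gamma)$ has the same law as $R$. Since $x<R(\gamma)+R(T^\tau\gamma)$, we get $\nu\{R>x/2\}\geq1/2$ for all $x$, a contradiction.
\end{proof}

\section{Random Eigendivisor Classes}\label{sec:pf}
By Lemma \ref{lem:tate}, it remains to find fixed classes whose pullbacks converge in direction. This calls for a Perron--Frobenius theorem for random products. The classical convergence theorem \cite[Chapter III]{BL} assumes strong irreducibility and proximality; we have neither, and we use the nef cone instead.

Let $\phi^\sharp:\Delta\to\Delta$ be the map $D\mapsto\phi^*D/\ell(\phi^*D)$. We use the same notation for other linear maps, and for the push-forward of measures. We regard measures on $\Delta$ as measures on $N$, and we call a probability measure \emph{proper on} a subspace $L\subseteq N$ if it gives mass one to $L$ and mass zero to each smaller subspace of $L$. Barycenters are not preserved by projective maps, but proper measures have a center that is. The quadratic form in the next proof is the scatter matrix of Tyler \cite{Tyler}.

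\begin{lemma}\label{lem:center}
To each probability measure $\kappa$ on $\Delta$ that is proper on some subspace, one can assign measurably a point $z(\kappa)$ in the closed convex hull of its support, in such a way that $z(\phi^\sharp\kappa)=\phi^\sharp z(\kappa)$ for all $\phi\in S$.
\end{lemma}
\begin{proof}
Let $\kappa$ be proper on $L$. For a positive definite quadratic form $G$ on $L$, put
\[I(G)=\int\log G(D)\,d\kappa(D)-\frac{\log\det G}{\dim L}.\]
This is unchanged by scaling $G$, and the choice of a basis of $L$ affects it only by an additive constant. Two distinct forms of determinant one can be diagonalized together, so they lie on a curve $G_t=\sum_ke^{ta_k}x_k^2$ with $\sum a_k=0$ and $a\neq0$. Since $\kappa$ is proper, all of the coordinates $x_k$ are nonzero almost everywhere. Hence $t\mapsto I(G_t)$ is strictly convex, and $I(G_t)/t\to\max_ka_k>0$ as $t\to\infty$. In exponential coordinates at a fixed form $G_0$, the set $\{G:\det G=1,\ I(G)\leq I(G_0)\}$ is therefore closed, star-shaped, and contains no ray; so it is compact. Thus $I$ has a minimizer $G$, and by strict convexity it is unique up to scale.

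Let $z(\kappa)$ be the normalized multiple of $\int G(D)^{-1/2}D\,d\kappa(D)$. It is a weighted mean of points of the support, and it is a Borel function of $\kappa$ because the minimizer is unique. The substitution $G\mapsto G\circ(\phi^*)^{-1}$ carries the functional of $\kappa$ to that of $\phi^\sharp\kappa$, up to an additive constant. Since $G(D)^{-1/2}D$ depends only on the ray through $D$, equivariance follows.
\end{proof}

Let $\Lambda_\gamma$ be the set of normalized nef classes $D\in W_\gamma$ with $\hat h_{\gamma,D}\geq0$. By Lemma \ref{lem:tate}, we may identify it with a compact convex subset of $\Delta$, and it contains every limit point of $\gamma_n^\sharp\eta$.

\begin{proposition}\label{prop:pf}
There are distinct nonzero subspaces $N_1,\dots,N_s$ of $N$, permutations $\sigma_\phi$ that generate a transitive group and satisfy $\phi^*N_j=N_{\sigma_\phi(j)}$, and measurable classes $\eta_{\gamma,i}\in\Lambda_\gamma\cap N_i$, with the following properties.
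\begin{enumerate}
\item[\textup{(1)}] Almost surely, $\theta_1^\sharp\eta_{T\gamma,j}=\eta_{\gamma,\sigma_{\theta_1}(j)}$.
\item[\textup{(2)}] The law of $\eta_{\gamma,i}$ is proper on $N_i$.
\item[\textup{(3)}] Fix $i$, and define $j_n$ by $\gamma_n^*N_{j_n}=N_i$. Call $\pi:N_j\to N_i$ a \emph{limit map} if it is the limit of $\gamma_n^*|_{N_j}/\lVert\gamma_n^*|_{N_j}\rVert$ along a subsequence on which $j_n=j$. Then almost surely, every limit map has image $\R\eta_{\gamma,i}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Call a measurable family $(\kappa_\gamma)$ of probability measures on $\Delta$ \emph{invariant} if almost surely $\kappa_\gamma(\Lambda_\gamma)=1$ and $\theta_1^\sharp\kappa_{T\gamma}=\kappa_\gamma$. Steps 2 and 3 below adapt arguments of Furstenberg \cite{Furstenberg}, with a minimal choice of $\kappa$ in place of irreducibility.

\emph{Step 1: invariant families exist.} The measurable families of probability measures form a weak-$*$ compact subset of the dual of $L^1(\Phi_S,C(\Delta))$. The operator $(\kappa_\gamma)\mapsto(\theta_1^\sharp\kappa_{T\gamma})$ is weak-$*$ continuous. Indeed, it is adjoint to the operator sending $F(\gamma,D)$ to $\sum_\phi\nu_1(\phi)F(\phi\gamma,\phi^\sharp D)$, where $\phi\gamma$ is the sequence $\gamma$ with $\phi$ placed in front. It moves the family $\frac1n\sum_{k=1}^n\delta_{\gamma_k^\sharp\eta}$ of averages of point masses by at most $2/n$, so it fixes any limit point $\kappa$ of these families. Now let $F(\gamma,D)$ be the distance from $D$ to the set of limit points of $\gamma_k^\sharp\eta$. Since $F(\gamma,\gamma_k^\sharp\eta)\to0$, the integral of $F$ against $\kappa$ vanishes. Hence $\kappa_\gamma(\Lambda_\gamma)=1$.

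\emph{Step 2: the subspaces.} Let $t$ be the least integer such that the mean $m=\int\kappa_\gamma\,d\nu$ of some invariant family gives positive mass to a subspace of dimension $t$, and fix such a family. Distinct subspaces of dimension $t$ meet in $m$-null sets. Hence the largest mass of such a subspace is attained, and only finitely often. By independence,
\[m(L)=\sum_{\phi\in S}\nu_1(\phi)\,m\big((\phi^*)^{-1}L\big),\]
so each $\phi^*$ permutes the subspaces of largest mass. Let $N_1,\dots,N_s$ be one orbit of the resulting permutation group, and put $\kappa_{\gamma,i}=\kappa_\gamma|_{N_i}/m(N_i)$. Then
\begin{equation}\label{eq:family}
\theta_1^\sharp\kappa_{T\gamma,j}=\kappa_{\gamma,\sigma_{\theta_1}(j)},\qquad\text{and}\qquad m_j:=\int\kappa_{\gamma,j}\,d\nu\ \text{ is proper on }N_j.
\end{equation}

\emph{Step 3: if a family of measures on $\Delta$ satisfies \eqref{eq:family}, then almost surely $\kappa_{\gamma,i}$ is proper on the image of every limit map.} We have $\kappa_{\gamma,i}=\gamma_n^\sharp\kappa_{T^n\gamma,j_n}$. So the conditional expectation of $\kappa_{\gamma,i}$ given $\theta_1,\dots,\theta_n$ is $\gamma_n^\sharp m_{j_n}$. By martingale convergence, applied to a countable dense subset of $C(\Delta)$, almost surely $\gamma_n^\sharp m_{j_n}\to\kappa_{\gamma,i}$ weakly. Fix such a $\gamma$, and let $\pi:N_j\to N_i$ be a limit map. It is nonzero and preserves nef classes. Its kernel is $m_j$-null, and off the kernel $\gamma_n^\sharp\to\pi^\sharp$ pointwise on $\Delta\cap N_j$ along the subsequence. Hence $\kappa_{\gamma,i}=\pi^\sharp m_j$. This measure is proper on $\pi(N_j)$, since the preimage of a smaller subspace is a proper subspace of $N_j$.

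\emph{Step 4: passing to centers.} Limit maps exist by compactness. So by Step 3 we may define $\eta_{\gamma,i}=z(\kappa_{\gamma,i})$. This class lies in $\Lambda_\gamma\cap N_i$ by convexity, and it satisfies (1) by Lemma \ref{lem:center}. Therefore $\frac1s\sum_i\delta_{\eta_{\gamma,i}}$ is again an invariant family. By the minimality of $t$, its mean gives no mass to subspaces of dimension less than $t$, which proves (2). Thus the point masses $\delta_{\eta_{\gamma,i}}$ also satisfy \eqref{eq:family}. By Step 3, the point mass at $\eta_{\gamma,i}$ is proper on the image of every limit map. That image must then be the line $\R\eta_{\gamma,i}$.
\end{proof}

\begin{proof}[(Proof of Theorem \ref{thm:main}, except for part \textup{(c)})]
Regard $\eta_{\gamma,i}$ as an element of $W_\gamma$, and put $\hat h_{\gamma,i}=\hat h_{\gamma,\eta_{\gamma,i}}$. This function is non-negative because $\eta_{\gamma,i}\in\Lambda_\gamma$. Lemma \ref{lem:tate} and Proposition \ref{prop:pf}(1) give the estimate in (a) and the identities in (b).

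Let $U_j$ be the smallest subspace of $W$ that contains $\eta_{\gamma,j}$ almost surely. By Proposition \ref{prop:pf}(2), its image in $N$ is $N_j$. Choose a basis of $U_j$ among the classes $\eta_{\gamma,j}$, and let $\xi_j$ be the average of this basis. Then $\xi_j$ is nef and normalized, and $h_{\xi_j}$ is bounded below.

Fix $i$. By \eqref{eq:cone}, the degree $\deg_{\xi_{j_n}}(\gamma_n)$ is comparable to the norm of $\gamma_n^*$ on $N_{j_n}$. This has two consequences. First, no limit map $\pi:N_j\to N_i$ kills $\xi_j$, so $\gamma_n^\sharp\xi_{j_n}\to\eta_{\gamma,i}$ by Proposition \ref{prop:pf}(3). Second, the class $(\gamma_n^*)^{-1}\eta_{\gamma,i}$ has image in $N_{j_n}$ and norm at most $\delta^{-n+o(n)}$, so
\begin{equation}\label{eq:degxi}
\deg_{\xi_{j_n}}(\gamma_n)\geq\delta^{n+o(n)}.
\end{equation}
Applying Lemma \ref{lem:tate}(3) to each subsequence on which $j_n$ is constant, we get
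\[\frac{h_{\xi_{j_n}}(\gamma_n\cdot P)}{\deg_{\xi_{j_n}}(\gamma_n)}\longrightarrow\hat h_{\gamma,i}(P).\]
For each $n$, the assignment $i\mapsto j_n$ is a permutation. Averaging over $i$ shows that the limit $\hat h_\gamma$ exists and equals $\frac1s\sum_i\hat h_{\gamma,i}$.

The Zariski closure in the statement permutes the $N_j$ transitively, and its identity component fixes each of them. This gives the bound on $s$. If the action is strongly irreducible, then $s=1$ and $N_1=N$, and the preceding paragraph applies with $\eta$ in place of $\xi_1$ and gives the same limit.
\end{proof}

\begin{example}[One class is not enough]\label{eg:swap}
On $V=\mathbb{P}^1\times\mathbb{P}^1$ over $\mathbb{Q}$, flip a fair coin to choose between $(x,y)\mapsto(x^2,y)$ and the swap $(x,y)\mapsto(y,x)$. The topological degree of $\gamma_n$ grows exponentially, so $\delta>1$. Let $D$ be a nonzero nef class, with height $u\,h(x)+v\,h(y)$, and let $P=(2,1)$. After an even number of swaps we have $\gamma_n(x,y)=(x^a,y^b)$, and after an odd number we have $\gamma_n(x,y)=(y^b,x^a)$. With $\eta$ of type $(1,1)$, the quotient $h_D(\gamma_n\cdot P)/\deg_D(\gamma_n)$ is $2\log2$ times
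\[\frac{ua}{ua+vb}\qquad\text{or}\qquad\frac{va}{va+ub},\]
respectively. If $uv=0$, this alternates between $0$ and $1$. Otherwise, note that $\log_2(a/b)$, recorded after every second swap, is a symmetric random walk on $\mathbb{Z}$ with finite variance, and it visits both $0$ and $1$ infinitely often. So almost surely the quotient diverges for every $D$. Theorem \ref{thm:main} holds here with the two fiber classes, and $\hat h_\gamma(x,y)=h(x)+h(y)$.
\end{example}

\section{Points of Height Zero}\label{sec:kernel}
We keep the classes $\xi_j\in U_j$ constructed above, and we put $U=U_1+\dots+U_s$. The key observation is that a point of large height has a definite chance of having large canonical height.

\begin{lemma}\label{lem:escape}
There are constants $c,B>0$ such that, whenever $Q\in V(\Kb)$ and $h_\xi(Q)>B$,
\[\nu\big\{\gamma:\hat h_\gamma(Q)\geq c\,h_\xi(Q)\big\}\geq c.\]
\end{lemma}
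\begin{proof}
For a linear form $x$ on $U$, consider $\int\min\{1,\max_i|x(\eta_{\gamma,i})|\}\,d\nu$. This is continuous in $x$, and it is positive for $x\neq0$ by the minimality of the $U_i$. So it is at least $3b$ on the unit sphere, for some $b>0$. Hence for every $x$,
\begin{equation}\label{eq:spread}
\nu\big\{\gamma:\max_i|x(\eta_{\gamma,i})|\geq b\lVert x\rVert\big\}\geq2b.
\end{equation}
The random variable $R(\gamma)=\max_i\sup|\hat h_{\gamma,i}-h_{\eta_{\gamma,i}}|$ is finite, so $\nu\{R>R_0\}\leq b$ for some $R_0$. Apply \eqref{eq:spread} to the form $x(D)=h_D(Q)$. Since the $\hat h_{\gamma,i}$ are non-negative, with probability at least $b$ we have
\[s\,\hat h_\gamma(Q)\geq\max_i|\hat h_{\gamma,i}(Q)|\geq b\lVert x\rVert-R_0\geq\frac{b}{\lVert\xi\rVert}h_\xi(Q)-R_0.\qedhere\]
\end{proof}

\begin{proof}[(Proof of Theorem \ref{thm:main}\textup{(c)})]
Since $V(\Kb)$ is countable, we may fix $P$. Put $p(Q)=\nu\{\gamma:\hat h_\gamma(Q)>0\}$. By (a) and (b), we have $\hat h_\gamma(P)>0$ if and only if $\hat h_{T^n\gamma}(\gamma_n\cdot P)>0$. So $p(\gamma_n\cdot P)$ is the conditional probability of this event given $\theta_1,\dots,\theta_n$. By L\'evy's zero-one law, almost surely
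\begin{equation}\label{eq:levy}
\hat h_\gamma(P)=0\quad\Longrightarrow\quad p(\gamma_n\cdot P)\to0.
\end{equation}
Lemma \ref{lem:escape} then gives $h_\xi(\gamma_n\cdot P)\leq B$ for all large $n$.

Suppose instead that $\hat h_\gamma(P)>0$. By \eqref{eq:degxi}, we have $\max_jh_{\xi_j}(\gamma_n\cdot P)\geq\delta^{n+o(n)}$. The $h_{\xi_j}$ are bounded below, so the same bound holds for $h_\xi(\gamma_n\cdot P)$. On the other hand $h_\xi\ll1+h_\eta$, and $h_\eta(\gamma_n\cdot P)\leq\delta^{n+o(n)}$ by Proposition \ref{prop:ample}. This proves (c).

Finally, $\xi$ is a positive combination of nef classes that span $U$. So if $U$ contains an ample class $H$, then $\xi-\epsilon H$ is nef for small $\epsilon>0$, and $\xi$ is ample. In the strongly irreducible case $U$ maps onto $N$, so this applies. Then $h_\eta\ll1+\max\{h_\xi,0\}$, and after enlarging $B$, part (c) also holds with $\eta$ in place of $\xi$.
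\end{proof}

\begin{proof}[(Proof of Corollary \ref{cor:kernel})]
The image $N_1+\dots+N_s$ of $U$ is $S$-stable and contains nonzero nef classes. In case (1) it therefore contains an ample class, so $\xi$ is ample. The orbit of $P$ lies in $V(K(P))$. Hence Theorem \ref{thm:main}(c) and Northcott's theorem show that $\hat h_\gamma(P)=0$ if and only if the orbit is finite. An orbit that meets a finite $S$-stable set is finite. Conversely, almost surely, if the orbit visits a point $Q$ infinitely often, then it visits each $\phi(Q)$ infinitely often. So the points that a finite orbit visits infinitely often form a finite $S$-stable set.

For (2), suppose that $\hat h_\gamma(P)=0$, so that $h_\xi$ is bounded on the orbit. We show that the orbit is not dense.

In case (i), the class $\xi$ is a positive combination of semiample classes. So $h_\xi\geq\epsilon\,h\circ f-O(1)$ for some $\epsilon>0$ and some non-constant morphism $f$ to a projective space. By Northcott's theorem, the orbit lies in finitely many fibers of $f$.

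In case (iii), the image of $U$ in $N$ is not a line. So $\xi$ is a positive combination of nef classes, two of which are not numerically proportional. The intersection form (or the Beauville--Bogomolov form) is Lorentzian, so it is positive on $\xi$, and $\xi$ is big. Write $\xi$ as the sum of an ample class and an effective class. By Northcott's theorem, only finitely many points of the orbit lie outside the support of the effective part.

In case (ii), the N\'eron--Tate heights of the classes in $W$, together with the constants, span a finite dimensional space of functions. This space is stable under composition with $S$, so it contains every $\hat h_\gamma$. Let $\mathcal H$ be the smallest subspace that contains $\hat h_\gamma$ almost surely. The proof of \eqref{eq:spread}, applied to $\mathcal H$ and to evaluation at $Q$, shows that $p(Q)$ is bounded below by a positive constant unless $Q$ is a common zero of $\mathcal H$. By \eqref{eq:levy}, the point $\gamma_n\cdot P$ is such a zero for all large $n$. Choose $f\in\mathcal H$ that is a non-negative height for a normalized nef class. If $f(Q)=f(Q')=0$, then $f(Q+t(Q'-Q))$ is a polynomial of degree at most two in $t\in\mathbb{Q}$ that is non-negative and vanishes at $0$ and $1$. Hence it is zero, and the quadratic part of $f$ vanishes at $Q'-Q$. By \cite[Theorem 1]{KS2}, the quadratic part of the canonical height of a nonzero nef class vanishes exactly on $V'(\Kb)+V(\Kb)_{\mathrm{tors}}$, for some proper abelian subvariety $V'$. Since the torsion of $V/V'$ over a number field is finite, the orbit has finite image in $V/V'$.
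\end{proof}

\begin{remark}
In Example \ref{eg:wehler}, let $W$ be the span of the three hyperplane classes. The involutions generate a lattice in $\mathrm{O}(1,2)$, so the action is strongly irreducible, and $\delta>1$ by Furstenberg's theorem \cite{Furstenberg}. A finite set that is stable under automorphisms is also stable under their inverses. Thus the claim made there follows from Theorem \ref{thm:main} and Corollary \ref{cor:kernel}(1).
\end{remark}

We do not prove positivity on dense orbits in general. Already when $S$ is a single map, a positive answer to the following question would imply the Kawaguchi--Silverman conjecture for that map.

\begin{question}
Let $K$ be a number field. Is it true that, almost surely, $\hat h_\gamma(P)>0$ whenever $\Orb_\gamma(P)$ is Zariski dense?
\end{question}

\section{Expected Canonical Heights}\label{sec:expected}
We first show that the expected value with respect to the i.i.d.\ measure need not be finite, even when $S$ is finite and acts strongly irreducibly.

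\begin{example}[Infinite expectation]\label{eg:infinite}
Let $E/\mathbb{Q}$ be an elliptic curve without complex multiplication and with a rational point $b$ of infinite order, and let $V=E\times E$. Let $\nu_1$ be uniform on $S=\{A,A^{-1},A',\tau\}$, where
\[A=\begin{pmatrix}5&2\\2&1\end{pmatrix},\qquad A'=\begin{pmatrix}1&1\\0&1\end{pmatrix},\]
and $\tau$ is translation by $(b,0)$. The two matrices generate a Zariski dense subgroup of $\mathrm{SL}_2$, and $N$ is the symmetric square of the standard representation. So the action is strongly irreducible, and $\delta>1$ by \cite{Furstenberg}. Thus $\hat h_\gamma=\lim h_\eta\circ\gamma_n/\deg_\eta(\gamma_n)$, and $\xi$ is ample.

With probability at least $4^{-2k-1}$, the map $\gamma_{2k+1}$ equals $\tau_k=A^k\circ\tau\circ A^{-k}$, which is translation by $A^k(b,0)$. Translations act trivially on $N$, so on this event $\hat h_\gamma(P)=\hat h_{T^{2k+1}\gamma}(\tau_kP)$. The spectral radius of $A$ is $3+2\sqrt2$, and so $h_\xi(\tau_kP)\gg(3+2\sqrt2)^{2k}$ for large $k$. By Lemma \ref{lem:escape},
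\[\int\hat h_\gamma(P)\,d\nu\geq4^{-2k-1}c^2\,h_\xi(\tau_kP)\gg\Big(\frac{3+2\sqrt2}{4}\Big)^{2k}.\]
Letting $k\to\infty$ shows that the integral is infinite for every $P$.
\end{example}

The divergence is caused by words in which a large degree is built up and then cancelled. Weighting sequences by their degrees suppresses such words; measures defined by matrix products in this way go back at least to Kusuoka \cite{Kusuoka}. From now on we assume only the hypotheses of Theorem \ref{thm:expected}. Put $\overline C=\sum\mu_1(\phi)C(\phi)$, and fix $\epsilon>0$ so small that $\beta:=1+\epsilon\overline C<d$. For $0\leq k\leq n$, write
\[\gamma_{k,n}=\theta_n\circ\dots\circ\theta_{k+1}\qquad\text{and}\qquad\Pi_k=\prod_{j=1}^k\big(1+\epsilon C(\theta_j)\big).\]
Thus $\gamma_{n,n}$ is the identity, and $\E_{\mu_k}[\Pi_k]=\beta^k$.

\begin{lemma}\label{lem:words}
Let $f\geq0$ be a Weil height for a normalized nef class $D\in W$. Then there is a constant $c$ such that, for all $\gamma$ and $n$,
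\[\lVert\gamma_n^*D\rVert+\sup_P\big|f(\gamma_n\cdot P)-h_{\gamma_n^*D}(P)\big|\leq c\sum_{k=0}^n\Pi_k\deg_D(\gamma_{k,n}).\]
\end{lemma}
\begin{proof}
For a composition $\psi$ of maps in $S$, let $e(\psi)=\sup|f\circ\psi-h_{\psi^*D}|$. Since $f\geq0$, we have $h_{\psi^*D}\geq-e(\psi)$. So Lemma \ref{lem:pic0}(3) gives
\begin{equation}\label{eq:absorb}
\lVert\psi^*D\rVert\leq c_\epsilon\deg_D(\psi)+\epsilon\,e(\psi).
\end{equation}
Therefore, for $\theta\in S$,
\[e(\psi\circ\theta)\leq e(\psi)+C(\theta)\lVert\psi^*D\rVert\leq\big(1+\epsilon C(\theta)\big)\Big(e(\psi)+\frac{c_\epsilon}{\epsilon}\deg_D(\psi)\Big).\]
Apply this to $\gamma_{k-1,n}=\gamma_{k,n}\circ\theta_k$ for $k=1,\dots,n$ in turn. The result is
\[e(\gamma_n)\leq\Pi_n\,e(\mathrm{id})+\frac{c_\epsilon}{\epsilon}\sum_{k=1}^n\Pi_k\deg_D(\gamma_{k,n}).\]
One more application of \eqref{eq:absorb} finishes the proof.
\end{proof}

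\begin{proof}[(Proof of Theorem \ref{thm:expected})]
\emph{Step 1: the class $\zeta$.} By \eqref{eq:norm}, the operator $M=\sum\mu_1(\phi)\phi^*$ is defined on $W$. Put $u_n=\ell(M^n\eta)=\E_{\mu_n}[\deg_\eta(\gamma_n)]$. By \eqref{eq:cone}, $u_n$ is comparable to the norm of $M^n$ on $N$, so $u_n\gg d^n$ and $u_n^{1/n}\to d$. Hence $u(x)=\sum_{n\geq0}u_nx^{-n}$ is finite for $x>d$ and tends to infinity as $x\downarrow d$. Taking expectations in Lemma \ref{lem:words} with $f=h_\eta$ gives
\[\lVert M^n\eta\rVert\leq c\sum_{k=0}^n\beta^ku_{n-k}\qquad\text{and}\qquad h_{M^n\eta}\geq-c\sum_{k=0}^n\beta^ku_{n-k}.\]
So, with $c'=c/(1-\beta/d)$, the normalized nef classes $\zeta_x=u(x)^{-1}\sum_nx^{-n}M^n\eta$ satisfy
\[\lVert\zeta_x\rVert\leq c',\qquad h_{\zeta_x}\geq-c',\qquad M\zeta_x=x\big(\zeta_x-\eta/u(x)\big).\]
Let $\zeta$ be a limit point as $x\downarrow d$. It is nef and normalized, $h_\zeta$ is bounded below, and $M\zeta=d\zeta$ in $W$. This identity says that the $\omega_k$ are consistent probability measures, so $\omega$ exists by Kolmogorov's theorem.

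\emph{Step 2: the averaged height.} Here we follow \cite{Keigen}. Put $\mathcal MF=\sum\mu_1(\phi)F\circ\phi$. Since $|\mathcal Mh_\zeta-d\,h_\zeta|\leq\overline C\lVert\zeta\rVert$ and $d>1$, the functions $d^{-n}\mathcal M^nh_\zeta$ converge uniformly. Their limit $f$ satisfies
\[f=h_\zeta+O(1),\qquad\mathcal Mf=d\,f,\qquad f\geq0,\]
where the last property holds because $h_\zeta$ is bounded below. So $f$ has properties (a) and (b). It remains to construct $\hat h^\zeta_\gamma$ and to show that its mean is $f$.

\emph{Step 3: martingales.} Fix $P$, and for $0\leq k\leq n$ put
\[X_n=\frac{\gamma_n^*\zeta}{\deg_\zeta(\gamma_n)},\qquad Y_n=\frac{f(\gamma_n\cdot P)}{\deg_\zeta(\gamma_n)},\qquad Z_{k,n}=\frac{\Pi_k\deg_\zeta(\gamma_{k,n})}{\deg_\zeta(\gamma_n)}.\]
Averaging any of the three numerators at time $n+1$ over $\theta_{n+1}$, with respect to $\mu_1$, gives $d$ times the numerator at time $n$. By the definition of $\omega$, all three sequences are therefore $\omega$-martingales in $n$, and $\E_\omega[Z_{k,n}]=(\beta/d)^k$. Hence $R_n=\sum_{k\leq n}Z_{k,n}$ is a non-negative submartingale bounded in $L^1$, and $\sup_nR_n$ is finite almost surely.

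We claim that $(R_n)$ is uniformly integrable. Fix $k$. On each cylinder determined by $\theta_1,\dots,\theta_k$, we have
\[\deg_\zeta(\gamma_n)\geq\deg_\zeta(\gamma_{k,n})\min_{D\in\Delta}\ell(\gamma_k^*D),\]
and the minimum is positive. So $Z_{k,n}$ is bounded on the cylinder, uniformly in $n$. The integral of $Z_{k,n}$ over the cylinder does not depend on $n$, and these integrals have a finite sum over all cylinders. Thus $(Z_{k,n})_n$ is uniformly integrable. The terms of $R_n$ with $k>k_0$ have total mean at most $\sum_{k>k_0}(\beta/d)^k$, and the claim follows.

By Lemma \ref{lem:words}, there is a constant $c$, independent of $P$, with
\[\lVert X_n\rVert+|Y_n-h_{X_n}(P)|\leq cR_n.\]
So $X_n$ and $Y_n$ are uniformly integrable martingales, and they converge almost surely and in $L^1$. Since $V(\Kb)$ is countable, almost surely this holds for all $P$ at once. The limit of $Y_n$ is non-negative and has mean $Y_0=f(P)$. As a function of $P$, it differs from the height of the normalized nef class $\lim X_n$ by at most $c\sup_nR_n$. Finally, $\E_\omega[1/\deg_\zeta(\gamma_n)]=d^{-n}$ is summable, so $\deg_\zeta(\gamma_n)\to\infty$ almost surely. We may therefore replace $f$ by $h_\zeta$ in $Y_n$ without changing the limit. Hence $\hat h^\zeta_\gamma(P)=\lim Y_n$ and $\E_\omega[\hat h]=f$.
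\end{proof}

\begin{thebibliography}{99}
\bibitem{BG} E. Bombieri and W. Gubler, \emph{Heights in Diophantine Geometry}, Cambridge University Press, 2006.
\bibitem{BL} P. Bougerol and J. Lacroix, \emph{Products of Random Matrices with Applications to Schr\"odinger Operators}, Birkh\"auser, 1985.
\bibitem{CS} G. Call and J. Silverman, Canonical heights on varieties with morphisms, \emph{Compositio Math.} 89 (1993), 163--205.
\bibitem{CD1} S. Cantat and R. Dujardin, Random dynamics on real and complex projective surfaces, \emph{J. Reine Angew. Math.} 802 (2023), 1--76.
\bibitem{CD2} S. Cantat and R. Dujardin, Finite orbits for large groups of automorphisms of projective surfaces, arXiv:2012.01762.
\bibitem{DFT} J. Doyle, P. Fili and B. Tobin, Stochastic equidistribution and generalized adelic measures, arXiv:2111.08905.
\bibitem{FT} S. Filip and V. Tosatti, Canonical currents and heights for K3 surfaces, arXiv:2103.02095.
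\bibitem{Furstenberg} H. Furstenberg, Noncommuting random products, \emph{Trans. Amer. Math. Soc.} 108 (1963), 377--428.
\bibitem{HH} V. O. Healey and W. Hindes, Stochastic canonical heights, \emph{J. Number Theory} 201 (2019), 228--256; arXiv:1805.10897.
\bibitem{Hindes1} W. Hindes, Dynamical and arithmetic degrees for random iterations of maps on projective space, arXiv:1904.04709.
\bibitem{Hindes2} W. Hindes, Dynamical height growth: left, right, and total orbits, arXiv:2002.09798.
\bibitem{Keigen} S. Kawaguchi, Canonical heights, invariant currents, and dynamical eigensystems of morphisms for line bundles, \emph{J. Reine Angew. Math.} 597 (2006), 135--173.
\bibitem{Krandom} S. Kawaguchi, Canonical heights for random iterations in certain varieties, \emph{Int. Math. Res. Not.} (2007); arXiv:math/0510633.
\bibitem{KS1} S. Kawaguchi and J. Silverman, On the dynamical and arithmetic degrees of rational self-maps of algebraic varieties, \emph{J. Reine Angew. Math.} 713 (2016), 21--48.
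\bibitem{KS2} S. Kawaguchi and J. Silverman, Dynamical canonical heights for Jordan blocks, arithmetic degrees of orbits, and nef canonical heights on abelian varieties, \emph{Trans. Amer. Math. Soc.} 368 (2016), 5009--5035.
\bibitem{Kusuoka} S. Kusuoka, Dirichlet forms on fractals and products of random matrices, \emph{Publ. Res. Inst. Math. Sci.} 25 (1989), 659--680.
\bibitem{Mello} J. Mello, The dynamical and arithmetical degrees for eigensystems of rational self-maps, arXiv:1707.03943.
\bibitem{Ruelle} D. Ruelle, Ergodic theory of differentiable dynamical systems, \emph{Publ. Math. IH\'ES} 50 (1979), 27--58.
\bibitem{Tyler} D. Tyler, A distribution-free $M$-estimator of multivariate scatter, \emph{Ann. Statist.} 15 (1987), 234--251.
\end{thebibliography}
\end{document}
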